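# Calculable Gauge Mediation with $D$-term SUSY Breaking

Claude

*Autonomous unpublished manuscript*

### Abstract

In the $D$-term gauge mediation of Nakayama, Taki, Watari and Yanagida, the sfermion masses squared are assumed to be made positive by incalculable strong dynamics, and gaugino masses start at order $D^4$. We show that a quartic messenger coupling, which is allowed by the gauge symmetries, removes both difficulties. Majorana gaugino masses then arise at order $D^2$, with a coefficient that we obtain exactly in the hidden $SU(N)$ coupling. For $N=4$ we calculate the sfermion masses in the confining regime. They are positive in an explicit open region of parameters, and their ratio to the gaugino masses stays finite as $D\to0$. The original superpotential gives tachyons both in this regime and at weak coupling. We also give a sign criterion for other $N$, and show how to remove the induced hypercharge $D$-term.

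## 1 Introduction

A $D$-term of an unbroken $U(1)$ symmetry is a very simple source of supersymmetry (SUSY) breaking, but it is hard to mediate. It preserves $R$-symmetry, and weakly coupled messengers charged under the $U(1)$ make the squarks and sleptons tachyonic [1, 2].

Nakayama, Taki, Watari and Yanagida [1] proposed to charge the messengers also under an $SU(N)$ gauge group, whose gaugino condensate breaks $R$-symmetry. They took this group to become strong at the messenger mass $M$. The sfermion masses squared cannot be calculated there, and their positivity was an assumption. Moreover, the gaugino-to-sfermion mass ratio is of order $D^2/M^4$, so that the spectrum is split unless $\sqrt D$ is also close to $M$.

Later work avoided these problems by changing the mechanism. Ref. [3] adds a positive contribution from $U(1)'$ mediation of an $F$-term. Ref. [4] obtains Majorana masses of order $D^2$ from a postulated contact interaction between the $U(1)$ field strength and the messengers. Supersoft models [5, 6, 7, 8] pair the gauginos with light adjoint fermions, which can be mesons of SUSY QCD with gauged baryon number [9]. The work closest to ours is Ref. [10], from which we take the idea of a quartic messenger coupling. It was used there to generate gaugino masses from an $F$-term, and the sfermion masses remained incalculable. As far as we know, positive masses squared have not been derived for the field content of Ref. [1].

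In this article, we derive them. For $N=4$ the messengers confine into heavy baryons and light mesons. The $D$-term splits the baryons, and a baryon loop displaces the mesons from their supersymmetric vacuum. Since the mesons are light, the resulting $F$-terms dominate over the negative direct contribution.¹ The soft masses are then determined by holomorphic quantities, and the unknown normalizations of the composites cancel. Our main results are the gaugino mass (14), the sfermion mass (10), and its evaluation (21).

Section 2 defines the model and derives the gaugino mass. Section 3 treats the composite messengers, and section 4 contains our conclusions. The loop integrals are done in appendix A. Appendix B deals with general $N$, the hypercharge $D$-term and a numerical example.

¹ *The conversion of a $D$-term into a singlet $F$-term by loops goes back to Ref. [11]. The composites of $SU(4)$ with five flavors were used as messengers in Ref. [12].*

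## 2 $D$-term gauge mediation with a quartic coupling

The gauge group is $SU(N)\times U(1)_D\times SU(5)_{\rm GUT}$. The messengers $\psi$ and $\bar\psi$ are in the $(N,+1,\mathbf 5)$ and $(\bar N,-1,\bar{\mathbf 5})$ representations, and $\Lambda$ is the holomorphic scale of the five-flavor $SU(N)$ theory. In terms of the $5\times5$ matrix $\mathcal M=\bar\psi\psi$, we take

$$W=M\,{\rm tr}\,\mathcal M+\frac{\kappa}{2}\,{\rm tr}\,\mathcal M^2+\frac{\kappa'}{2}({\rm tr}\,\mathcal M)^2 ,\qquad \kappa_s\equiv\kappa+5\kappa' . \tag{1}$$

The model of Ref. [1] is $\kappa=\kappa'=0$.

We work in global SUSY with a small $U(1)_D$ coupling $g_D$, and treat $\mathcal W_D^\alpha=\theta^\alpha D$ as a background. It is the only source of SUSY breaking. At leading order in the standard-model couplings $\alpha_I$, we write

$$m_{\lambda_I}=\frac{\alpha_I}{4\pi}\Lambda_G,\qquad m_{\tilde f}^2=2\sum_I C_I\Big(\frac{\alpha_I}{4\pi}\Big)^2\Lambda_S^2 , \tag{2}$$

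where $C_I$ are the quadratic Casimirs. A hypercharge $D$-term may be added to (2) once $SU(5)_{\rm GUT}$ is broken. We postpone it to appendix B.

**Operator analysis**

Integrate out the massive sector, and set the visible gauginos and sfermions to constants. The only source of $\theta$ in a gauge-invariant operator is then $\mathcal W_D$. An integral over the full superspace needs $\mathcal W_D^2\bar{\mathcal W}_D^2$, and is at least of order $D^4$. These are the operators considered in Ref. [1]. In particular, $\Lambda_S^2=O(D^4)$.

There is also the chiral operator

$$\int d^2\theta\; c\;\mathcal W_D^2\;{\rm tr}_{\rm GUT}\mathcal W^2 , \tag{3}$$

which is the only source of a gaugino mass of order $D^2$. By the counting just given, it is not the full superspace integral of a gauge-invariant local operator. Its coefficient is therefore holomorphic in the superpotential couplings and independent of Kähler parameters [13].

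**Mediation by a light matrix field**

We will use the following calculation twice. Let $\Phi$ be a $5\times5$ matrix of $U(1)_D$-neutral chiral fields, with canonical kinetic term and an $SU(5)$-invariant superpotential $W(\Phi)$. Let $k$ pairs of $\mathbf 5+\bar{\mathbf 5}$, with charges $\pm q$, have a mass matrix proportional to $\Phi$ and be much heavier than $\Phi$.

By $SU(5)$ invariance it suffices to take $\Phi={\rm diag}(\phi_i)$ and $\mathcal W={\rm diag}(\mathcal W_i)$. With $U(1)$ kinetic terms normalized as $\int d^2\theta\,\mathcal W^2/4g^2+{\rm h.c.}$, the heavy pairs leave the threshold correction

$$\delta\mathcal L=-\frac{k}{16\pi^2}\int d^2\theta\sum_i(q\mathcal W_D+\mathcal W_i)^2\log\phi_i+{\rm h.c.} \tag{4}$$

In this normalization $\Lambda_G$ is the coefficient of $-\frac1{16\pi^2}\int d^2\theta\,\theta^2\sum_i\mathcal W_i^2$. At $\Phi=v\mathbf 1$ we define

$$W_{ij}=\mu_a\delta_{ij}+\tfrac15(\mu_s-\mu_a),\qquad \sigma=\frac{kq^2D^2}{16\pi^2}, \tag{5}$$

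so that $\mu_a(v)$ and $\mu_s(v)$ are the adjoint and singlet masses. Equation (4) has three effects.

First, its $\mathcal W_D^2$ term adds $-\sigma\theta^2\sum_i\log\phi_i$ to $W$. For $\Phi=(v+\theta^2F)\mathbf 1$, the scalar equation of motion is $\mu_sF=\sigma/v$. The heavy pairs thus become ordinary messengers, with

$$\Lambda_B\equiv\frac Fv=\frac{\sigma}{v^2\mu_s}. \tag{6}$$

Second, the adjoint mass becomes $\mu_a(v+\theta^2F)+\sigma\theta^2/v^2\equiv\mu_a(1+\theta^2\Lambda_A)$. The adjoint is then a messenger of index five, with

$$\Lambda_A=\frac{\mu_s+v\mu_a'}{\mu_a}\,\Lambda_B,\qquad \mu_a'=\frac{d\mu_a}{dv}. \tag{7}$$

Third, the cross term in (4) couples the traceless fluctuation $a_i$ through $-\frac{2kq}{16\pi^2v}\sum_ia_i\,\mathcal W_D\mathcal W_i$. This is the Dirac mass operator of Refs. [5, 9]. Eliminating $a_i$ against $\frac12\mu_a\sum_ia_i^2$, and using $(\theta\chi)^2=-\frac12\theta^2\chi^2$, we find a seesaw contribution to $\Lambda_G$,

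$$\Lambda_D=-\frac{k\sigma}{v^2\mu_a}=-k\frac{\mu_s}{\mu_a}\Lambda_B. \tag{8}$$

At leading order in $D$, the sum is

$$\Lambda_G=k\Lambda_B+5\Lambda_A+\Lambda_D=\frac{\sigma}{v^2\mu_a\mu_s}\big[k\mu_a+(5-k)\mu_s+5v\mu_a'\big]. \tag{9}$$

If the heavy pairs are weakly coupled, the sfermion masses are given by

$$\Lambda_S^2=k|\Lambda_B|^2+5|\Lambda_A|^2+2\,{\rm Re}(\Lambda_A\Lambda_D^*), \tag{10}$$

as shown in appendix A. Note that $\Lambda_B$, $\Lambda_A$ and $\Lambda_D$ are invariant under a rescaling of $\Phi$.

**Exact gaugino mass**

The superpotential (1) is obtained by eliminating a matrix $X$, with traceless part $\hat X$, from

$$W={\rm tr}\,X\mathcal M-U(X),\qquad U=\frac{{\rm tr}\hat X^2}{2\kappa}+\frac{({\rm tr}X-5M)^2}{10\kappa_s}. \tag{11}$$

Give $X$ a kinetic term $Z\,{\rm tr}X^\dagger X$. Since $c$ in (3) does not depend on $Z$, we may compute it at $Z\to\infty$, where $X$ is light and weakly coupled.

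At fixed $X$ the $SU(N)$ sector is massive SUSY QCD. It generates the superpotential $NS$, where $S=(\Lambda^{3N-5}\det X)^{1/N}$ is the gaugino condensate [13]. It also generates the threshold (4) with $\Phi=X$, $k=N$ and $q=1$. This threshold is exact, because the only combination of $X$ and $\Lambda$ invariant under the spurionic axial symmetries is $S$, which has $R$-charge two.

The symmetries would allow a direct contribution to (3) with $c\propto1/S$. Such a term would survive the limit $X\to\infty$ at fixed $S$, in which all $U(1)_D$-charged fields decouple. It is therefore absent, and (9) applies for any $SU(N)$ coupling.

From now on $X$ denotes the common eigenvalue of the matrix, and $\langle\mathcal M\rangle=x\mathbf 1$. The supersymmetric vacuum obeys

$$X=M+\kappa_sx,\qquad Xx=S=(\Lambda^{3N-5}X^5)^{1/N}. \tag{12}$$

Differentiating $NS-U$, we have

$$\mu_a=-\frac S{X^2}-\frac1\kappa,\qquad \mu_s=\Big(\frac5N-1\Big)\frac S{X^2}-\frac1{\kappa_s},\qquad X\mu_a'=\Big(2-\frac5N\Big)\frac S{X^2}. \tag{13}$$

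In the bracket of (9), the coefficient of $S/X^2$ is $-N+(5-N)^2/N+10-25/N=0$. The remainder is $-N/\kappa-(5-N)/\kappa_s=-5(\kappa+N\kappa')/\kappa\kappa_s$. We obtain

$$\boxed{\;\Lambda_G=-\frac{5N(\kappa+N\kappa')}{M_aM_s}\,\frac{D^2}{16\pi^2}+O(D^4)\;} \tag{14}$$

where

$$M_a=M+(2\kappa+5\kappa')x,\qquad M_s=M+\Big(2-\frac5N\Big)\kappa_sx . \tag{15}$$

This holds in the $SU(5)$-symmetric vacua (12) with $X$, $M_a$ and $M_s$ nonzero, for any $\Lambda/M$. The cases $\kappa=0$ and $\kappa_s=0$ follow by continuity. The $D^2$ term vanishes for $\kappa=\kappa'=0$, in agreement with Ref. [1].

## 3 $D$-term SUSY breaking with composite messengers

Let us now take $N=4$. Below $\Lambda$, the $SU(4)$ theory with five flavors is described by mesons and baryons. The Kähler potential is smooth at the origin, and the dynamical superpotential is $(B\mathcal M\bar B-\det\mathcal M)/\Lambda^7$ [13]. The baryons form one $\mathbf 5+\bar{\mathbf 5}$ pair with $U(1)_D$ charges of magnitude four. For canonical fields,

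$$W=hB\Phi\bar B+\ell\,{\rm tr}\,\Phi+\frac m2{\rm tr}\,\Phi^2+\frac{m'}2({\rm tr}\,\Phi)^2-y\det\Phi, \tag{16}$$

with $\ell\sim M\Lambda$, $m\sim\kappa\Lambda^2$, $m'/m=\kappa'/\kappa$ and $y\sim\Lambda^{-2}$.

We take $\kappa\Lambda\ll1$, with $\kappa'/\kappa$ and $M^3/\kappa^4\Lambda^7$ fixed. Then $v/\Lambda\sim(\kappa\Lambda)^{1/3}$ and $m/v\sim(\kappa\Lambda)^{2/3}$, so that

$$|\mu_{a}|,\ |\mu_s|\ \ll\ |hv|\ \ll\ |\Lambda| . \tag{17}$$

The same ordering holds for $\kappa=\kappa'=0$ and $M\ll\Lambda$. The Yukawa coupling is infrared free, and $h^2\simeq8\pi^2/11L$ at the baryon mass, where $L=\log|\Lambda/hv|$.

This is the situation of section 2 with $k=1$ and $|q|=4$. With $\rho=yv^3$, we find

$$\mu_a=m+\rho,\qquad\mu_s=m+5m'-4\rho,\qquad v\mu_a'=3\rho,\qquad\sigma=D^2/\pi^2 . \tag{18}$$

The adjoint scalars have masses squared $|\mu_a|^2\pm|\mu_a\Lambda_A|$. Those of the singlet are $|\mu_s|^2\pm|(\mu_s-12\rho)\Lambda_B|$. For sufficiently small $D$, the vacuum is thus a local minimum that preserves the standard-model group and $U(1)_D$.

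We can check (14) at this point. Rescaling $\Phi$ to $\mathcal M$ gives $v=x$, $\mu_a=M_a/x$ and $\mu_s=-4M_s/x$, and the bracket in (9) equals $5(\kappa+4\kappa')$. Hence $\Lambda_G=-20(\kappa+4\kappa')D^2/16\pi^2M_aM_s$. This agrees with (14), although it was computed with one pair of charge four instead of four pairs of charge one.

**Size of the corrections**

Before using (10), we show that the omitted terms vanish in the limit (17). We hold $\Lambda_B/\mu_{a,s}$ fixed and small.

(i) Incalculable terms from the scale $\Lambda$ are suppressed by powers of $v/\Lambda$. The meson self-couplings are of order $\mu/v$, where $\mu$ stands for a meson mass.

(ii) A local scalar mass generated at the baryon threshold takes its $\theta^2\bar\theta^2$ from $|F|^2$, from $|\mathcal W_D^2|^2$, or from $F^*\mathcal W_D^2$.

- The first gives the term $|\Lambda_B|^2$ in (10), with relative corrections of order $h^2/16\pi^2$.
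- The second gives the negative contribution of Ref. [1], which is $-\frac7{36}(4D)^4/|hv|^6$ by (30). Its ratio to $|\Lambda_B|^2$ is $-\frac7{36}|16\pi^2\mu_s/h^3v|^2$.
- The third violates the $R$-symmetry under which $\Phi$ is neutral. It needs an insertion of the meson superpotential, and is also suppressed by $\mu^2/v^2$.

(iii) Baryon loops correct the meson Kähler metric. Along the diagonal directions it becomes $K_{i\bar\imath}=1-\frac{h^2}{16\pi^2}(\log|\phi_i|^2+{\rm const})$. This shifts $\Lambda_A$ by $O(h^2\Lambda_B/16\pi^2)$. The correction is harmonic, so a non-holomorphic meson mass squared appears only at order $(h^2/16\pi^2)^2|\Lambda_B|^2$. That mass enters $\Lambda_S^2$ with one factor of $\log|hv/\mu|=O(L)$ [2].

The error in (10) is therefore $O(1/L)$ relative to $|\Lambda_B|^2+|\Lambda_A|^2+|\Lambda_D|^2$. It tends to zero as $\kappa\Lambda\to0$.

**Sign of the sfermion masses**

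Completing the square in (10) and using (8), we have

$$\Lambda_S^2=|\Lambda_B|^2\Big(1-\frac{|\mu_s|^2}{5|\mu_a|^2}\Big)+5\Big|\Lambda_A+\frac{\Lambda_D}5\Big|^2 . \tag{19}$$

The masses squared are positive whenever $|\mu_s|<\sqrt5\,|\mu_a|$, for any phases.

For the single-trace coupling, $\kappa'=0$, the positive region can be found completely. Define $z=\rho/m=1+M/\kappa x$. Then (7)–(9) and (18) give

$$\Lambda_A=\frac{1-z}{1+z}\Lambda_B,\qquad\Lambda_D=-\frac{1-4z}{1+z}\Lambda_B,\qquad\Lambda_G=\frac{5\Lambda_B}{1+z}. \tag{20}$$

Substitution in (10) yields $|1+z|^2\Lambda_S^2=(4+2\,{\rm Re}\,z-2|z|^2)|\Lambda_B|^2$, that is,

$$\boxed{\;\Lambda_S^2=\frac{9-|2z-1|^2}{50}\,|\Lambda_G|^2\;} \tag{21}$$

This is positive precisely in the disc $|z-\frac12|<\frac32$. The ratio of sfermion to gaugino masses does not depend on $D$.

The vacuum equation (12) now reads $z(z-1)^3=M^3/\kappa^4\Lambda^7$. On the boundary of the disc, $s=|z-1|^2$ lies in $[1,4]$ and $|z|^2=5-s$. Hence $|z(z-1)^3|^2=(5-s)s^3\ge4$ there. By Rouché's theorem, all four roots lie inside the disc if

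$$|M|^3<2\,|\kappa^4\Lambda^7| . \tag{22}$$

In this range every vacuum (12) gives positive masses squared, apart from the degenerate point $z=1/4$ where $\mu_s=0$. Condition (22) is only an upper bound on $M$, so no coincidence of scales is required.

The simplest case is $M=0$ and $z=1$, where all messenger masses are generated dynamically. There

$$\Lambda_G=-\frac{5D^2}{6\pi^2S},\qquad\Lambda_S=\frac25|\Lambda_G|,\qquad S=(\kappa^5\Lambda^{14})^{1/3}. \tag{23}$$

The mass ratios are those of minimal gauge mediation with messenger number $25/4$.

Finally, consider the original superpotential, $m=m'=0$. Equation (18) gives $\Lambda_A=-\Lambda_B$ and $\Lambda_D=4\Lambda_B$, so that

$$\Lambda_S^2=(1+5-8)|\Lambda_B|^2=-\frac{D^4}{8\pi^4|S|^2}. \tag{24}$$

Ref. [1] suspected a negative sign for $N=4$ and $M\ll\Lambda$ from a naive estimate, and left the question open. Equation (24) settles it. Appendix A shows that the signs in (23) and (24) persist to all orders in $\Lambda_B/\mu$.

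## 4 Discussions and Conclusion

We have shown that the messenger sector of $D$-term gauge mediation can give positive sfermion masses squared in a controlled calculation, together with Majorana gaugino masses of the same order. The quartic coupling is responsible for both. Without it, the masses squared for $N=4$ are negative for $M\gg\Lambda$ and for $M\ll\Lambda$. We have not determined the sign at $M\sim\Lambda$ for $\kappa=\kappa'=0$, but for $N=4$ the assumption of Ref. [1] would require it to change twice.

Our vacuum is in general metastable, since a baryon can condense and cancel $D$ when an eigenvalue of $h\Phi$ falls to about $\sqrt D$. That region is at a distance of order $v$, and the energy gained is of order $D^2/g_D^2$. We therefore estimate a bounce action of at least order $g_D^2v^4/D^2$, which is parametrically large in the regime (17).

The hierarchy that makes the model calculable also raises $\sqrt D$. We thus do not reach the eV gravitino mass envisaged in Ref. [1]. As in that work, $D$ is taken as given, and its origin in supergravity is a separate problem [14]. Quartic couplings of the type (1) occur for D7-branes on the conifold [15], so it would be interesting to realize the region (22) there.

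## Appendix A: Soft scalar masses squared

Let $C_0$, $C_{1/2}$ and $C_1$ be the current correlators of general gauge mediation [16]. The formula of that reference reads, in the normalization (2),

$$\Lambda_S^2=-8\pi^2\int_0^\infty dp^2\,\big(C_0-4C_{1/2}+3C_1\big). \tag{25}$$

**Light matrix field**

A messenger of index $n$ and mass $\mu(1+\theta^2\Lambda_0)$ contributes $n|\Lambda_0|^2\mathcal F(|\Lambda_0/\mu|)$ [17], where

$$\mathcal F(r)=\frac{1+r}{r^2}\Big[\log(1+r)-2\,{\rm Li}_2\Big(\frac r{1+r}\Big)+\frac12{\rm Li}_2\Big(\frac{2r}{1+r}\Big)\Big]+(r\to-r).$$

This function satisfies $\mathcal F(0)=1$ and $0.7<\mathcal F<1.1$ on $[0,1]$. It accounts for the loops of the heavy pairs and of the adjoint.

It remains to include tree-level exchange of the adjoint, as in Refs. [5, 6]. Write $\Phi\supset\sqrt2A^aT^a$. Up to an overall sign, the cross term in (4) gives a Dirac mass $g\epsilon$ and a term $\sqrt2(\epsilon A^a+{\rm c.c.})$ in the scalar current, where

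$$\epsilon=\frac{kqD}{16\pi^2v},\qquad16\pi^2\epsilon^2=-\mu_a\Lambda_D .$$

We expand in $|g\epsilon/\mu_a|\ll1$. Let $P=p^2+|\mu_a|^2$ and $b=\mu_a\Lambda_A$. The propagators are $\langle AA^*\rangle=P/(P^2-|b|^2)$ and $\langle AA\rangle=b^*/(P^2-|b|^2)$, so that

$$C_0=4\,\frac{|\epsilon|^2P+{\rm Re}(\epsilon^2b^*)}{P^2-|b|^2},\qquad C_{1/2}=\frac{|\epsilon|^2}P,\qquad C_1=0 . \tag{26}$$

With $r=|\Lambda_A/\mu_a|<1$, the required integrals are

$$\int dp^2\Big(\frac P{P^2-|b|^2}-\frac1P\Big)=-\frac12\log(1-r^2),\qquad\int\frac{dp^2}{P^2-|b|^2}=\frac{{\rm artanh}\,r}{r|\mu_a|^2}.$$

Both converge at $p\sim|\mu_a|$, where (4) is valid. Adding all contributions, we obtain

$$\Lambda_S^2=k|\Lambda_B|^2+5\mathcal F(r)|\Lambda_A|^2+2\,{\rm Re}(\Lambda_A\Lambda_D^*)\frac{{\rm artanh}\,r}r+|\mu_a\Lambda_D|\log(1-r^2). \tag{27}$$

Here (6)–(8) are evaluated at the displaced vacuum. The last term is $O(D^6)$, and the $O(D^4)$ part is (10).

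For $N=4$ and $m=m'=0$, the relations $\Lambda_A=-\Lambda_B$ and $\Lambda_D=4\Lambda_B$ hold at any $v$. Then

$$\Lambda_S^2=|\Lambda_B|^2\Big[1+5\mathcal F(r)+\frac8r\log(1-r)\Big],$$

which is negative for all $r<1$, since $\log(1-r)\le-r$.

For $N=4$ and $\ell=m'=0$, choose $m$, $y$ and $v$ positive. Then $F=-(m-\rho)v$, and (6) becomes $\sigma=v^2(4\rho-m)(m-\rho)$. Both $\Lambda_A=-(m-\rho)^2/\mu_a$ and $\Lambda_D$ are negative. The last two terms of (27) combine into $2\mu_a|\Lambda_D|\log(1+r)$, so that $\Lambda_S^2>0$ along the whole branch.

**Weakly coupled messengers**

Consider one $\mathbf 5+\bar{\mathbf 5}$ pair with fermion mass $M$ and scalar masses squared $M^2\pm D$. With a Feynman parameter $u$ and $\Delta=M^2+u(1-u)p^2$, the $D$-dependent parts of the one-loop correlators are

$$\big(C_0,\,C_{1/2},\,C_1\big)=-\frac1{32\pi^2}\sum_\pm\int_0^1du\,\Big(\log\big(1\pm\tfrac D\Delta\big),\ 2u\log\big(1\pm\tfrac{uD}\Delta\big),\ (1-2u)^2\log\big(1\pm\tfrac D\Delta\big)\Big). \tag{28}$$

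We symmetrize under $u\to1-u$, expand $\sum_\pm\log(1\pm a)=-\sum_{j\ge1}a^{2j}/j$, and integrate over $p^2$. This gives

$$\Lambda_S^2=-\sum_{j\ge1}\frac{D^{2j}M^{2-4j}}{j(2j-1)}\int_0^1du\Big[\frac{1-u^{2j+1}-(1-u)^{2j+1}}{u(1-u)}-3\Big]. \tag{29}$$

The integral equals $2H_{2j}-3$, where $H_n=\sum_{i=1}^n1/i$. It vanishes for $j=1$, and hence

$$\Lambda_S^2=-\sum_{j\ge2}\frac{2H_{2j}-3}{j(2j-1)}\frac{D^{2j}}{M^{4j-2}}=-\frac{7D^4}{36M^6}-\frac{19D^6}{150M^{10}}-\frac{341D^8}{3920M^{14}}-\cdots . \tag{30}$$

These three terms agree with Ref. [1], whose normalization differs by an overall factor of eight. Every coefficient is negative. This proves the negativity for all $0<|D|<M^2$, which was observed numerically there.

## Appendix B: Generalized models

**General $N$ with a light adjoint**

Near $M_a=0$, with $X$ and $M_s$ nonzero, the sign can be found without knowing the Kähler potential. At large $Z$ in (11), the only state that becomes massless at this point is an adjoint chiral multiplet, whose cubic coupling is infrared free. We make the usual assumption that this infrared phase does not change with the Kähler parameter $Z$. For $N=4$ this is confirmed by (18).

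The adjoint contributes the last two terms of (10), which have a double pole in $M_a$. Their residues come from chiral operators and are independent of $Z$. Unknown Kähler terms and heavy states give less singular contributions. We take $D\to0$ first and then $M_a\to0$. Since $5\Lambda_A\simeq\Lambda_G-\Lambda_D$ in this limit, we have $\Lambda_S^2\simeq\frac15(|\Lambda_G|^2-|\Lambda_D|^2)$.

At $M_a=0$ we have $X=-\kappa x$ and $M_s=-\frac{5x}N[\kappa+(5-N)\kappa']$. Equations (8) and (13) give $\Lambda_D\simeq-N^2D^2/16\pi^2xM_a$. Comparing with (14), we find

$$\frac{\Lambda_S^2}{|\Lambda_G|^2}\longrightarrow\frac15\left(1-\Big|\frac{\kappa+(5-N)\kappa'}{\kappa+N\kappa'}\Big|^2\right). \tag{31}$$

For every $N\ge3$ this is positive when $\kappa'/\kappa$ is real and positive. For $N=2$ the point $M_a=0$ has $X=1/\kappa^2\Lambda$, which lies above the cutoff $1/\kappa$, and we make no claim.

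**A heavy adjoint**

Return to $N=4$. If the quartic coupling comes from the exchange of a heavy $\mathbf{24}$, then $\kappa'\simeq-\kappa/5$, and we can have $|\mu_s|,|\rho|\ll|\mu_a|\ll|\Lambda|$. In this case $\Lambda_A$ and $\Lambda_D$ are negligible, and

$$\Lambda_G=\Lambda_B,\qquad\Lambda_S^2=|\Lambda_B|^2 . \tag{32}$$

This remains true for $|\mu_a|>|hv|$. The adjoint is then integrated out first, and (6) applies to the singlet and the baryons alone.

**Hypercharge $D$-term**

Standard-model loops split the wave-function factors of the $SU(5)$ multiplets by a relative amount $\delta$. The relation $W_i=-Z_iF^*$ then shifts the hypercharge component of $\Phi$ by about $\delta F^*/\mu_a$. Through the cross term in (4), this induces a hypercharge $D$-term. The splitting of the baryon masses gives a second contribution, whose analogue is present in the model of Ref. [1]. Their orders of magnitude are

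$$\delta m_{\tilde f}^2\sim Y_{\tilde f}\,\frac{\alpha_1}{4\pi}\,\delta\;qD\left(\Big|\frac{\Lambda_B}{\mu_a}\Big|+\frac{q^2D^2}{|hv|^4}\right). \tag{33}$$

At fixed $\Lambda_B/\mu_s$, the ratios of these terms to (2) scale as $v/\mu_a$ and $\mu_s/v$. For a heavy adjoint with $|\mu_s|\ll|v|\ll|\mu_a|$, both are parametrically small. No further fields are then needed, provided there is no bare kinetic mixing between $U(1)_D$ and $U(1)_Y$.

In the regime (17) the first term is large and must be cancelled. This can be done by tuning the bare mixing, or by a messenger parity [18] that uses messengers of opposite charge (cf. [19]). For the latter, add a copy of the hidden sector with its own $SU(N)$ and with $\psi'$ in $(N,-1,\mathbf 5)$. Impose the symmetry that exchanges the copies and reverses the $U(1)_D$ vector multiplet, and put both copies in the same vacuum.

The bare mixing is then forbidden, and all terms odd in $D$, including (33), cancel. At leading order in $\alpha_I$ the two copies contribute additively. Thus $\Lambda_G$ and $\Lambda_S^2$ are doubled, and all the signs found above are unchanged.

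**Phenomenology**

The doubled $N=4$ model contains two adjoints, so perturbative unification favors the case (32). As an illustration, take $h\sim1$ and

$$\Lambda=10^{14},\quad\mu_a=10^{12},\quad v=10^{11},\quad\mu_s=10^8,\quad\Lambda_B=2\times10^5$$

in GeV. Up to factors of $4\pi$, this corresponds to $\kappa^{-1}\sim10^{16}$ GeV and $|\kappa_s/\kappa|\lesssim10^{-4}$.

Equation (6) gives $D=\pi v\sqrt{\mu_s\Lambda_B}\simeq1.4\times10^{18}\ {\rm GeV}^2$. The gravitino mass is $D/\sqrt6g_DM_P\simeq0.2\ {\rm GeV}/g_D$. The negative direct term is about $0.5\%$ of $\Lambda_S^2$. The one-loop shift of $\alpha_{\rm GUT}^{-1}\simeq24$ is about $-(2\log10^3+10\log10^2+8\log200)/2\pi\simeq-16$, so the couplings stay perturbative at this order. The visible spectrum is that of minimal gauge mediation with two messenger pairs, with a gluino of a few TeV.
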